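# A short proof of nonuniqueness of trajectories for Sobolev vector fields, from every initial point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar proved that for $p<d$ and $\alpha<1$ there is a divergence-free field in $C_tW^{1,p}_x\cap C^\alpha_{t,x}$ on $\mathbb T^d$ whose trajectories are nonunique from almost every initial point. We give a short elementary proof, in which two trajectories are written down using the factorial number system. It yields more: one field works for all $p<d$ and $\alpha<1$, and uniqueness fails at every initial point. A small change gives a continuous example in the critical space $W^{1,d}$.

## 1. Introduction

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. A *trajectory* of a continuous field $u:[0,T]\times\mathbb T^d\to\mathbb R^d$ is a $C^1$ curve with $\dot\gamma(t)=u(t,\gamma(t))$ for all $t\in[0,T]$.

### Previous results

DiPerna and Lions [7] showed that a divergence-free Sobolev field has a unique regular Lagrangian flow. Its trajectories are unique from almost every point if $u\in C_tW^{1,p}_x$ with $p>d$ (Caravenna–Crippa [4]). The same holds if the gradient lies in the Lorentz space $L^{d,1}$ (Bruè–Colombo–De Lellis [2, §9.3]).

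For $p<d$, convex integration gives nonuniqueness on a set of positive measure [2] and of full measure (Pitcho–Sorella [10]), without continuity of the field. Alberti [1] asked for a continuous example, and Kumar found one.

**Kumar's theorem** [8, Theorems 1.2 and 1.3]. *For $d\ge2$, $1\le p<d$, $0<\alpha<1$ and $T>0$, there is a divergence-free field*
$$u\in C([0,T];W^{1,p}(\mathbb T^d))\cap C^\alpha([0,T]\times\mathbb T^d)$$
*whose trajectories are nonunique from almost every initial point. For $d\ge3$ and $p<d-1$, the field can be taken independent of time.*

Kumar's construction has since been combined with a fixed-point argument [3], adapted to prove a density result [5], and modified to reach every non-Osgood modulus of continuity [6]. These works pursue other conclusions. As far as I know, [8] remains the simplest proof of the theorem above.

### What is new

**Theorem 1.** *Let $d\ge2$ and $T>0$. There is a divergence-free field $u$ such that:*

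*(a) $u\in C([0,T];W^{1,p}(\mathbb T^d))\cap C^\alpha([0,T]\times\mathbb T^d)$ for all $1\le p<d$ and all $0<\alpha<1$;*

*(b) from every $x\in\mathbb T^d$ there start two trajectories that differ at every time $t\in(0,T]$.*

**Corollary 2.** *Let $d\ge3$ and $T>0$. There is a time-independent divergence-free field, in $W^{1,p}(\mathbb T^d)\cap C^\alpha(\mathbb T^d)$ for all $1\le p<d-1$ and all $0<\alpha<1$, with two distinct trajectories on $[0,T]$ from every point.*

These two statements contain Kumar's theorem. The method also reaches the exponent $p=d$, which was left open in [2] and, to my knowledge, has not been settled since.

**Theorem 3.** *Let $d\ge2$ and $T>0$. There is a continuous divergence-free field $u\in C([0,T];W^{1,d}(\mathbb T^d))$ that satisfies (b). Moreover, $\nabla u\in C([0,T];L^{d,q})$ for every $1<q<\infty$.*

So the $L^{d,1}$ condition of [2] is sharp in the Lorentz scale. No Hölder continuity is claimed in Theorem 3.

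### Why the proof is simpler

We keep Kumar's basic mechanism, in which small cubes are carried rigidly, one scale at a time, by divergence-free bumps. Three changes remove most of the argument around it.

1. **The trajectories come first.** They are given by one formula, (3) below, and the ODE is checked by substitution. This replaces the Cantor set lemmas, the dimension computation, the induction along the flow and the time reversal in [8].

2. **Factorial scales replace dyadic ones.** In [8], taking $\alpha$ near $1$ forces a Cantor ratio near $1/2$. This requires thin gaps, a family of sharp cutoffs, and parameters tuned to $p$ and $\alpha$. At scales $1/n!$ we can waste a factor $10$ at each stage, because $10^n$ is negligible against every positive power of $n!$. One fixed bump suffices and nothing is tuned.

3. **The second trajectory comes from a translated copy.** In [8] it comes from DiPerna–Lions theory, and in [6] from the superposition principle. Both give only almost-everywhere information. We use no theory of flows.

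The bumps are standard, and so is the use of a generic translation to separate supports; both appear in [2, §4]. For scalar equations that are merely continuous, nonuniqueness at every point goes back to Lavrentieff [9].

## 2. Proof of Theorem 1

It suffices to treat $T=1$, since $T^{-1}u(t/T,y)$ then works on $[0,T]$. We write $|\cdot|$ for the maximum norm on $\mathbb R^d$ and for the distance it induces on $\mathbb T^d$. Constants $C$ depend only on $d$. For $n\ge2$ put
$$
\delta_n=10^{-n},\qquad r_n=\frac{\delta_n}{n!},\qquad I_n=\Big[\frac1n,\frac1{n-1}\Big].
$$

We need one cutoff in time and one in space. Rescaling a fixed smooth step function gives smooth functions $\rho_n:\mathbb R\to[\delta_n,1]$ with
$$
\rho_n(t)=1\ \text{ for }t\le\tfrac1n,\qquad 
\rho_n(t)=\delta_n\ \text{ for }t\ge\tfrac1{n-1},\qquad
|\dot\rho_n|\le Cn^2,\qquad |\ddot\rho_n|\le Cn^4. \tag{1}
$$

Fix $\chi\in C_c^\infty(\{|y|<1/2\})$ with $\chi=1$ near $\{|y|\le1/10\}$. Define a matrix $W(y)$ by
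$$
(W(y)\xi)_i=\frac1{d-1}\sum_{j=1}^d\partial_{y_j}\big[\chi(y)(\xi_iy_j-\xi_jy_i)\big],\qquad \xi\in\mathbb R^d .
$$
The bracket is antisymmetric in $i,j$, so the field $W\xi$ is divergence-free. Where $\chi$ is locally equal to $1$, the sum is $d\,\xi_i-\xi_i$. Thus
$$
W(y)=\mathrm{Id}\ \text{ for }|y|\le\tfrac1{10},\qquad \operatorname{supp}W\subset\{|y|<\tfrac12\}. \tag{2}
$$

### Step 1. The curves

Represent $x\in\mathbb T^d$ by a point of $[0,1)^d$. It has the expansion
$$
x=\sum_{n\ge2}\frac{k_n}{n!},\qquad k_n=\lfloor n!\,x\rfloor-n\lfloor (n-1)!\,x\rfloor\in\{0,\dots,n-1\}^d,
$$
with integer parts taken coordinatewise. Indeed, the partial sums telescope to $\lfloor n!\,x\rfloor/n!$. Define
$$
\gamma_x(t)=\sum_{n\ge2}\rho_n(t)\,\frac{k_n}{n!}. \tag{3}
$$
In words, the $n$-th digit shrinks by the factor $\delta_n$ during $I_n$. By (1), the series converges in $C^1$, and $\gamma_x(0)=x$, $\dot\gamma_x(0)=0$.

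### Step 2. The field

Let $\mathcal C_n$ be the family of the $(n!)^d$ curves in $\mathbb T^d$ given by
$$
c(t)=a+\rho_n(t)\frac{k}{n!},\qquad a\in\big(\tfrac1{(n-1)!}\mathbb Z^d\big)/\mathbb Z^d,\quad k\in\{0,\dots,n-1\}^d .
$$
At each time these curves are at least $r_n$ apart. To see this, note that each coordinate of $n!\,c(t)$ has the form $nm+\rho_n(t)j$ with $m\in\mathbb Z$ and $0\le j<n$. In the lexicographic order of $(m,j)$, these numbers increase in steps of $\rho_n(t)$ or $n-(n-1)\rho_n(t)$. Both steps are at least $\delta_n$.

Hence the open cubes of side $r_n$ centred at the points $c(t)$ are disjoint. Their union $U_n(t)$ has measure $(n!\,r_n)^d=\delta_n^d$. Put one bump in each cube:
$$
v_n(t,y)=\sum_{c\in\mathcal C_n}W\Big(\frac{y-c(t)}{r_n}\Big)\dot c(t),\qquad\quad v=\sum_{n\ge2}v_n . \tag{4}
$$
Each bump is extended by zero from its cube to the torus. The field $v_n$ is smooth on $\mathbb R\times\mathbb T^d$ and divergence-free. It vanishes, with its derivatives, unless $t$ is interior to $I_n$ and $y\in U_n(t)$. In particular, $v=v_n$ for $t\in I_n$, and $v(0,\cdot)=0$.

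### Step 3. Regularity

Let $D$ denote the gradient in $(t,y)$. By (1), $|\dot c|\le Cn^3/n!\le C$ and $|\ddot c|\le Cn^5/n!\le C$. Since the cubes are disjoint,
$$
\|v_n\|_\infty\le \frac{Cn^3}{n!},\qquad 
\|Dv_n\|_\infty\le C\sup_{c,t}\Big(\frac{|\dot c|+|\dot c|^2}{r_n}+|\ddot c|\Big)\le\frac{Cn^3}{\delta_n}. \tag{5}
$$
Using the measure of $U_n(t)$ and the inequality $[f]_{C^\alpha}\le C\|f\|_\infty^{1-\alpha}\|Df\|_\infty^\alpha$, we get
$$
\sup_t\|Dv_n(t,\cdot)\|_{L^p}\le Cn^3\,10^{-n(d/p-1)},\qquad 
[v_n]_{C^\alpha_{t,y}}\le \frac{Cn^3\,10^{n\alpha}}{(n!)^{1-\alpha}}. \tag{6}
$$
For every $p<d$ and $\alpha<1$ these two bounds are summable in $n$, as is $\|v_n\|_\infty$. So $\sum v_n$ converges in all the spaces in (a), and $v$ is divergence-free.

### Step 4. Each $\gamma_x$ is a trajectory of $v$

At $t=0$ both sides of the ODE vanish. Let $t\in I_n$. Then $\rho_m(t)=1$ for $m<n$ and $\rho_m(t)=\delta_m$ for $m>n$. Thus
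$$
\gamma_x(t)=c(t)+\sum_{m>n}\delta_m\frac{k_m}{m!},
$$
where $c\in\mathcal C_n$ is the curve with $a=\sum_{m<n}k_m/m!$ and $k=k_n$. The last sum does not depend on $t$, and its norm is at most
$$
\delta_{n+1}\sum_{m>n}\frac{m-1}{m!}=\frac{\delta_{n+1}}{n!}=\frac{r_n}{10}.
$$
By (2) and (4), it follows that
$$
\gamma_x(t)\in U_n(t)\quad\text{and}\quad v(t,\gamma_x(t))=\dot c(t)=\dot\gamma_x(t)\qquad\text{for }t\in I_n. \tag{7}
$$

### Step 5. A second copy

We claim that some $h\in\mathbb T^d$ satisfies
$$
U_n(t)\cap\big(h+U_n(t)\big)=\emptyset\qquad\text{for all }n\ge2\text{ and }t\in I_n. \tag{8}
$$
If (8) fails for a given $n$, then $h$ is within distance $r_n$ of some difference $c(t)-c'(t)$ with $c,c'\in\mathcal C_n$. All such differences lie on the segments
$$
\Big\{a+s\frac{k}{n!}:0\le s\le1\Big\},\qquad a\in\big(\tfrac1{(n-1)!}\mathbb Z^d\big)/\mathbb Z^d,\quad k\in\mathbb Z^d,\ |k|<n .
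$$
There are at most $(2\cdot n!)^d$ segments. Each has length at most $n/n!=(n/\delta_n)r_n$ in the maximum norm, so its $r_n$-neighbourhood is covered by $n/\delta_n$ cubes of side $3r_n$. The set of $h$ violating (8) therefore has measure at most
$$
\sum_{n\ge2}(2\cdot n!)^d\,\frac n{\delta_n}\,(3r_n)^d
=\sum_{n\ge2}36\,n\,\delta_n(6\delta_n)^{d-2}
\le36\sum_{n\ge2}\frac n{10^n}=\frac{38}{45}<1 .
$$
Here we used $d\ge2$. This proves the claim.

Fix such an $h$ and set
$$
u(t,y)=v(t,y)+v(t,y-h).
$$
By Step 3, $u$ is divergence-free and satisfies (a). For $t\in I_n$, (8) shows that $u(t,y)=v(t,y)$ on $U_n(t)$, and that $u(t,y)=v(t,y-h)$ on $h+U_n(t)$. So by (7), for every $x$, both
$$
\gamma_x(t)\qquad\text{and}\qquad h+\gamma_{x-h}(t)
$$
are trajectories of $u$ starting at $x$. For $t\in I_n$ they lie in the disjoint sets $U_n(t)$ and $h+U_n(t)$. The intervals $I_n$ cover $(0,1]$, so (b) holds. ∎

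## 3. Proof of Corollary 2

As in [8], we turn time into a space variable. We may take $T=1$, since the general case follows on dividing the field by $T$.

Carry out Section 2 in dimension $d-1$, and write $u=\sum u_n$ with $u_n(s,y)=v_n(s,y)+v_n(s,y-h)$. Each $u_n$ is smooth on $\mathbb R\times\mathbb T^{d-1}$ and vanishes for $s\notin I_n$. Its $1$-periodization in $s$ is therefore smooth on $\mathbb T\times\mathbb T^{d-1}=\mathbb T^d$.

The bounds (5) and (6) include the derivative in $s$. So the periodized series converges in $W^{1,p}(\mathbb T^d)\cap C^\alpha(\mathbb T^d)$ for all $p<d-1$ and $\alpha<1$. The field
$$
w(s,y)=\big(1,\,u(s,y)\big)
$$
has the same regularity and is divergence-free.

Take any initial point $(s,y)$, with $0<s\le1$. Since $u$ is smooth on $[s,1]\times\mathbb T^{d-1}$, a trajectory of $w$ runs from $(s,y)$ to some point $(1,x)=(0,x)$ in time $1-s<1$. By Theorem 1(b), it has two continuations that separate immediately. ∎

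## 4. Proof of Theorem 3

Again take $T=1$. Steps 1, 2, 4 and 5, and the first bound in (5), remain valid if $W$ is replaced at stage $n$ by a matrix $W_n$ and the numbers $\delta_n$ are changed, provided that:

- $\delta_n\le10^{-n}$, the sequence $\delta_n$ decreases, and $1/\delta_n$ is an integer;
- $W_n$ is smooth, has divergence-free columns, is bounded by $C$, and is supported in $\{|y|<1/2\}$;
- $W_n(y)=\mathrm{Id}$ for $|y|\le\delta_{n+1}/\delta_n$.

We use a logarithmic cutoff, as in the classical proof that points have zero $d$-capacity. Set
$$
N=2^n,\qquad \delta_n=10^{-N},\qquad W_n(y)=\frac1N\sum_{j=0}^{N-1}W(10^jy).
$$
Then $\delta_{n+1}/\delta_n=\delta_n$, and the three conditions follow from (2). We obtain a continuous divergence-free field $u$ satisfying (b). It remains to estimate its spatial gradient.

The gradient of $W(10^jy)$ vanishes outside the shell $10^{-j-1}<|y|<10^{-j}$, and inside that shell it is at most $C/|y|$. The shells are disjoint. Hence
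$$
|\nabla W_n(y)|\le \frac{C}{N|y|},\qquad \nabla W_n(y)=0\ \text{ for }|y|\le\delta_n .
$$

Fix $t$ and let $f=|\nabla v_n(t,\cdot)|$. On the cube centred at $c(t)$ we have
$$
f(y)\le\frac{K}{2\cdot n!\,|y-c(t)|},\qquad\text{where }K=\frac{Cn^3}{N},
$$
and $f(y)=0$ if $n!\,|y-c(t)|\le\delta_n^2$. There are $(n!)^d$ cubes, of total measure $\delta_n^d$. So the measure $\mu(\lambda)$ of $\{f>\lambda\}$ satisfies
$$
\mu(\lambda)^{1/d}\le\min\{\delta_n,\,K/\lambda\},\qquad \mu(\lambda)=0\ \text{ for }\lambda\ge K/\delta_n^2 .
$$

We split the integral defining the Lorentz quasinorm at $\lambda=K/\delta_n$:
$$
\|f\|_{L^{d,q}}^q:=\int_0^\infty\big(\lambda\,\mu(\lambda)^{1/d}\big)^q\,\frac{d\lambda}{\lambda}
\le K^q\Big(\frac1q+\log\frac1{\delta_n}\Big)\le 4NK^q .
$$
Therefore
$$
\sup_t\|\nabla v_n(t,\cdot)\|_{L^{d,q}}\le Cn^3\,2^{-n(1-1/q)},
$$
which is summable for every $q>1$. Since $d>1$, the space $L^{d,q}$ is a Banach space under an equivalent norm. So $\sum\nabla v_n$ converges in $C([0,1];L^{d,q})$, and $\nabla u$ belongs to this space. Taking $q=d$, for which $L^{d,d}=L^d$, gives $u\in C([0,1];W^{1,d})$. ∎
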